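\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bfe}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A metal--insulator transition without ballistic transport]{A quasi-periodic metal--insulator transition without ballistic transport in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For analytic one-frequency Jacobi operators on $\Z$, the critical energies, which belong neither to the localized regime nor to the regime of Bloch waves, carry only singular spectrum. We show that this principle fails in every dimension $d\geq2$. We exhibit a bounded, finite-range, self-adjoint quasi-periodic operator on $\Z^d$ whose matrix-valued coefficients are trigonometric polynomials of degree one in the phase. For almost every frequency, phase and value of its auxiliary parameters, it has mobility edges exactly at $\pm2\lambda$. Outside them it exhibits Anderson localization. Between them the spectrum is purely absolutely continuous, although the mean square displacement is $O(t^{2-\epsilon})$ and the Aubry dual has no eigenvalues. The proof rests on an estimate for quasi-periodic products of a unimodular function with point singularities: when the singularities point in two different directions, the mean values of the products are square summable.
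\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Avila's global theory \cite{A15} divides the spectrum of an analytic one-frequency Schr\"odinger operator on $\Z$ into three regimes. For typical frequencies,
\begin{enumerate}
\item \emph{supercritical} energies give exponentially localized eigenfunctions \cite{BG};
\item \emph{subcritical} energies give absolutely continuous (ac) spectrum, Bloch waves and ballistic motion \cite{A23,GK};
\item \emph{critical} energies, the remaining ones, form a set of measure zero \cite{AFK}.
\end{enumerate}
Avila, Jitomirskaya and Marx \cite{AJM} extended the last statement to non-singular Jacobi operators. They proved that the critical regime of extended Harper's model is purely singular continuous for almost every phase, and conjectured that this is always the spectral meaning of criticality. In this picture every metal is a ballistic one, made of Bloch waves.

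It is natural to ask whether the picture persists on $\Z^d$, $d\geq2$. The constructions of ac spectrum for quasi-periodic operators with typical frequencies proceed by producing Bloch waves, and they lead to ballistic transport; see \cite{KPS} and the references there. Numerical studies \cite{DH} point to another kind of metal, in which states are extended in both position and momentum space and spread more slowly. Such a phase would be critical, in the sense of being neither localized nor of Bloch type, and yet it would fill an interval with ac spectrum. To our knowledge, its existence has not been proved for any analytic quasi-periodic operator with Diophantine frequency.

In this paper we prove that such a phase exists, already for $d=2$, and we locate exactly the transition from it to Anderson localization.

We first describe the model. Write $\T=\R/\Z$ and $e(s)=\ee^{2\pi\ii s}$. Fix $d\geq2$, a coupling $0<\lambda<1$ and an integer $m\geq1$, and put $J=dm$. For $(u,v)\in\T^2$ let
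\[
\rho=\cos2\pi v,\quad \tilde\rho=\sin2\pi v,\quad \gamma=-\lambda\cos2\pi u,\quad \tilde\gamma=\sqrt{1-\lambda^2}\cos2\pi u+\ii\sin2\pi u,
\]
and consider the unitary matrix
\begin{equation}\label{eq_coin}
U_*(u,v)=\begin{pmatrix}\rho&\tilde\rho&0\\ \tilde\rho&-\rho&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&\gamma&\tilde\gamma\\0&\overline{\tilde\gamma}&-\gamma\end{pmatrix}.
\end{equation}
Let $\bfe_0,\dots,\bfe_{2J}$ be the standard basis of $\CC^{2J+1}$. For $x\in\T^d$ and $1\leq\nu\leq J$ put $\pi_\nu x=(x_\nu,x_{\nu+1})$, with indices taken modulo $d$. Given $\tau=(\tau_1,\dots,\tau_J)\in(\T^2)^J$, let $U_\nu(x)$ act as $U_*(\pi_\nu x+\tau_\nu)$ on the span of $\bfe_0,\bfe_{2\nu-1},\bfe_{2\nu}$ and as the identity on the other basis vectors. The product $U(x)=U_J(x)\cdots U_1(x)$ is a trigonometric polynomial. Through the Fourier transform $\hat\psi(x)=\sum_n\psi(n)e(-n\cdot x)$ it defines a finite-range unitary operator $U$ on $\ell^2(\Z^d;\CC^{2J+1})$.

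For a \emph{frequency} $\alpha\in\T^d$ and a \emph{phase} $\theta\in\T$, let $D_\theta$ multiply the $\bfe_0$-component of $\psi(n)$ by $e(\theta+n\cdot\alpha)$ and leave the other components unchanged. Our operator is
\begin{equation}\label{eq_H}
H_\theta=W_\theta+W_\theta^*,\qquad W_\theta=D_\theta U.
\end{equation}
As in extended Harper's model, the range is finite and all coefficients have degree at most one in $\theta$. Let $P$ be the orthogonal projection onto $\CC\bfe_0$ and put $A(x)=(1-P)U(x)$. The Aubry dual of $H_\theta$ is the operator $\widehat H_x=\widehat W_x+\widehat W_x^*$ on $\ell^2(\Z;\CC^{2J+1})$, where $x\in\T^d$ and
\begin{equation}\label{eq_dual}
(\widehat W_x\psi)(k)=A(x+k\alpha)\psi(k)+PU(x+(k-1)\alpha)\psi(k-1).
\end{equation}
Its eigenvectors correspond to Bloch waves $e(n\cdot x)f(\theta+n\cdot\alpha)$ of $H_\theta$ with $f\in L^2(\T;\CC^{2J+1})$. We write $X$ for the position operator on $\Z^d$.

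\begin{theorem}\label{thm_main}
There is an absolute constant $m_0$ with the following property. Let $d\geq2$, $0<\lambda<1$ and $m\geq m_0$. For almost every $(\alpha,\tau)$, the spectrum of $H_\theta$ is $[-2,2]$, and:
\begin{itemize}
\item[(i)] for a.e.\ $\theta$, the spectrum in $\{|E|>2\lambda\}$ is pure point, with exponentially decaying eigenfunctions;
\item[(ii)] for a.e.\ $\theta$, the spectrum in $[-2\lambda,2\lambda]$ is purely absolutely continuous;
\item[(iii)] for a.e.\ $x$, the dual operator $\widehat H_x$ has purely absolutely continuous spectrum;
\item[(iv)] there is $\epsilon>0$ such that, for every finitely supported $\psi$ and all $t\in\R$,
\[
\int_\T\big\||X|\,\ee^{-\ii tH_\theta}\psi\big\|^2\ud\theta\leq C_\psi(1+|t|)^{2-\epsilon}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The restriction $d\geq2$ is necessary. By Guarneri's bound \cite{G}, ac spectrum forces the time-averaged mean square displacement to grow at least like $t^{2/d}$. For $d=2$ the motion in our model is thus at least diffusive and strictly slower than ballistic.
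\item Slow transport with ac spectrum was known for the non-ergodic planar example of Kiselev and Last \cite{KL} and for the separable three-dimensional operators of Bellissard and Schulz-Baldes \cite{BSB}. Neither is an analytic quasi-periodic operator.
\item The model is designed to be solvable, and it is matrix-valued. We do not claim that its metallic phase is stable under general perturbations, and we do not determine $m_0$ or the true transport exponent. The conjecture of \cite{AJM} concerns scalar operators on $\Z$, and we neither prove nor contradict it. Theorem \ref{thm_main} shows that the principle behind it does not extend to finite-range operators in higher dimensions.
\end{enumerate}
\end{remark}

The solvability is of the kind found in the Maryland model \cite{GFP,FP,S}: duality reduces the spectral problem to a scalar cocycle. Placing the quasi-periodic term on only some of the orbitals is the device behind the exact mobility edges of mosaic models \cite{WXYZZ,CFLOZ}. See also \cite{HX} for the mosaic Maryland model, and \cite{GTW,ZLL} for related higher-dimensional models in the physics literature. At the energy $E=2\cos\omega$, our cocycle is
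\begin{equation}\label{eq_Phi}
\Phi(\ee^{\ii\omega},x)=\ee^{\ii\omega}\prod_{\nu=1}^J\frac{\zeta_\omega(\pi_\nu x+\tau_\nu)}{\overline{\zeta_\omega(\pi_\nu x+\tau_\nu)}},
\end{equation}
where
\begin{equation}\label{eq_zeta}
\zeta_\omega(u,v)=\cos^2(\pi v)\,(\cos\omega-\lambda\cos2\pi u)+\ii\sin^2(\pi v)\sin\omega .
\end{equation}
If $\lambda<|\cos\omega|<1$, then $\zeta_\omega$ has no zeros, and localization follows by solving a cohomological equation. If $|\cos\omega|<\lambda$, then $\zeta_\omega$ has two zeros. As in \cite{AJM}, the main work is then to control a quasi-periodic product in the presence of zeros. There the issue was the size of the product, while here it is cancellation in its mean. Put
\[
\Phi_n(z,x)=\prod_{j=0}^{n-1}\Phi(z,x+j\alpha),\qquad c_n(z)=\int_{\T^d}\Phi_n(z,x)\ud x .
\]

\begin{theorem}\label{thm_products}
There is an absolute constant $m_0$ such that, for $m\geq m_0$ and almost every $(\omega,\alpha,\tau)$ with $|\cos\omega|<\lambda$,
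\[
\sum_{n\geq0}|c_n(\ee^{\ii\omega})|^2<\infty .
\]
\end{theorem}

Two familiar sources of such decay are unavailable. The cocycle has no winding, since $\zeta_\omega$ takes values in a half-plane. Also, $\alpha$ is typical, whereas the mixing skew products of \cite{F} rely on Liouville frequencies. Instead we gain a constant factor at each of about $\log n$ scales. The gain is lost at resonant scales, and for a single factor in \eqref{eq_Phi} the resulting bound is not summable. However, the singularities are anisotropic: they live on rectangles of size $4^{-i}\times2^{-i}$. The resonances of the factors with $\nu\equiv1$ and $\nu\equiv2\pmod d$ therefore constrain different coordinates, and together they are rare enough. Averaging over $\tau$ then raises a small power gain to the power $m$. This use of random parameters is in the spirit of Ornstein's construction \cite{O}. Obtaining ac spectrum from square-summable correlations, with the resonant set treated separately, has a precedent in \cite{FFK}.

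The paper is organized as follows. Theorem \ref{thm_products} is proved in Sec.~\ref{sec_products}. Sec.~\ref{sec_duality} expresses the spectral measures through $\Phi$. Sec.~\ref{sec_spectral} deduces parts (i)--(iii) of Theorem \ref{thm_main}, and Sec.~\ref{sec_transport} proves part (iv). A matrix computation is left to Appendix \ref{app}.

\section{Cancellation in quasi-periodic products with point singularities}\label{sec_products}

In this section $C,c>0$ denote absolute constants. A subscript $\omega$ allows dependence on $\omega$ and $\lambda$. We write $\|s\|=\dist(s,\Z)$. Until Sec.~\ref{sec_count} we work on $\T^2$ with a frequency $\beta\in\T^2$, and we set $S_ng(x)=\sum_{j=0}^{n-1}g(x+j\beta)$.

\subsection{Good scales}
Fix $\kappa\in\{2^k:k\in\Z\}$, and let $i_0$ be so large that $2^{i_0}\geq16$ and $\kappa2^{i_0}\geq1$. For a \emph{scale} $i\geq i_0$ put
\[
\|(u,v)\|_i=\max\big(\kappa4^i\|u\|,\,2^i\|v\|\big),\qquad T_i=\kappa8^i,\qquad \nabla_i=\big(\kappa^{-1}4^{-i}\partial_u,\,2^{-i}\partial_v\big).
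\]
The terms $i$-ball and $\dist_i$ refer to $\|\cdot\|_i$. The \emph{$i$-coordinates} centered at $(u_*,v_*)$ are $(\kappa4^i(u-u_*),2^i(v-v_*))$. For $l\leq i$ we have
\begin{equation}\label{eq_compare}
\|x\|_l\leq2^{l-i}\|x\|_i,\qquad|\nabla_ig|\leq2^{l-i}|\nabla_lg|.
\end{equation}
An \emph{$i$-bump} is a smooth function supported in an $i$-ball of radius $2$, whose derivatives of order at most $9$ in $i$-coordinates are bounded by $1$.

For real $l\geq0$ and $k\in\Z^2$, let $|k|_l=\max(|k_1|/(\kappa4^l),|k_2|/2^l)$. Let $h_l$ be the least number $h\geq1$ such that
\begin{equation}\label{eq_height}
\max\big(|k|_l,\ \kappa8^l|k\cdot\beta+k_0|\big)\geq1/h\qquad\text{for all }(k,k_0)\in\Z^3\setminus\{0\}.
\end{equation}

\begin{definition}
A scale $i\geq i_0$ is \emph{good} for $\beta$ if $h_l\leq K2^{|l-i|/40}$ for all integers $l\geq0$. Here $K$ is the constant of the next lemma.
\end{definition}

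\begin{lemma}\label{lem_good}
There is an absolute constant $K\geq1$ such that, for every $\kappa$ and a.e.\ $\beta$, the scales that are not good have upper density less than $10^{-3}$.
\end{lemma}

\begin{proof}
Let $\Lambda_\beta=\{(j\beta-k,j):k\in\Z^2,\,j\in\Z\}$ and $g_t=\mathrm{diag}(4^t,2^t,8^{-t})$. We use the following result of Kleinbock, Shi and Weiss \cite[Theorem 1.3]{KSW}. Let $f$ be a continuous function on the space of unimodular lattices in $\R^3$, bounded by a multiple of $\max_{\Lambda'}\mathrm{covol}(\Lambda')^{-1}$, where $\Lambda'$ runs over the subgroups of the lattice. Then $f$ is Haar integrable, and $L^{-1}\int_0^Lf(g_t\Lambda_\beta)\ud t\to\int f$ for a.e.\ $\beta$.

Let $h(\Lambda)$ be the maximum of $1$ and the inverse sup-norm of the shortest non-zero vector of the dual lattice. Then $h_t=h(\mathrm{diag}(\kappa,1,\kappa^{-1})g_t\Lambda_\beta)$. Lengths of primitive dual vectors are covolumes of rank two subgroups, so the theorem applies. By invariance of the Haar measure it gives
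\[
\frac1L\int_0^L\log_2^+(16h_t/K)\ud t\longrightarrow\int\log_2^+(16h/K).
\]
The right side does not depend on $\kappa$, and it tends to $0$ as $K\to\infty$.

Since $h_t$ changes by at most a factor $8$ in unit time, the number of integers $i$ for which a given $l$ violates the definition is at most
\[
80\log_2^+(2h_l/K)\leq80\int_l^{l+1}\log_2^+(16h_t/K)\ud t .
\]
The convergence above also gives $\log h_l=o(l)$. Hence, for large $L$, only the integers $l\leq2L$ affect the scales $i\leq L$. Summing over these $l$ and taking $K$ large proves the lemma.
\end{proof}

At a good scale, the following inequality of Denjoy--Koksma type holds.

\begin{lemma}\label{lem_DK}
Let $i$ be good, let $i_0\leq l\leq i$, and let $g$ be an $l$-bump. Then
\[
\Big|S_ng(x)-n\int g\Big|\leq C2^{(i-l)/2}\qquad\text{for all }n\geq0,\ x\in\T^2 .
\]
\end{lemma}

\begin{proof}
Write $T=T_l$ and $\Theta=2^{(i-l)/2}$. Let $s\geq0$ be an integer and $0<|k|_l\leq2^s$. Let $w$ be the least integer with $2^w>K2^{(i-l+s+w)/40}$, so that $0<w\leq(i-l+s)/39+C$. For $l'=l+s+w$ we have $h_{l'}<2^w$ and $|k|_{l'}\leq2^{-w}$. Thus \eqref{eq_height} gives $T_{l'}\|k\cdot\beta\|\geq2^{-w}$, and hence
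\[
T\|k\cdot\beta\|\geq8^{-s}16^{-w}\geq c\,16^{-s}\Theta^{-1/2}.
\]
Applied to differences, this bound shows that the points $k\cdot\beta$ with $|k|_l\leq2^s$ are $c\,16^{-s}\Theta^{-1/2}/T$-separated in $\T$. Therefore
\[
\sum_{0<|k|_l\leq2^s}(T\|k\cdot\beta\|)^{-2}\leq C2^{8s}\Theta .
\]
We also have $|\hat g(k)|\leq CT^{-1}(1+|k|_l)^{-9}$. For $\bar g=T^{-1}S_Tg$ it follows that
\begin{equation}\label{eq_gbar}
\Big|S_n\bar g-n\int g\Big|\leq\sum_{k\neq0}\frac{|\hat g(k)|}{T\|k\cdot\beta\|^2}\leq C\Theta .
\end{equation}
If $g\geq0$, then $S_Tg(x+T\beta)\leq S_{2T}\bar g(x)\leq C\Theta$. In general, $|g|$ is bounded by a sum of at most $C$ non-negative $l$-bumps, so $S_T|g|\leq C\Theta$. Since $|S_ng-S_n\bar g|\leq2\sup S_T|g|$, the lemma follows from \eqref{eq_gbar}.
\end{proof}

Taking $l=i$, we obtain absolute integers $Q$ and $M$ such that, at every good scale $i$:
\begin{itemize}
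\item[(G1)] any $QT_i$ consecutive points of a $\beta$-orbit meet every $i$-ball of radius $1/4$;
\item[(G2)] among any $10QT_i$ consecutive points of a $\beta$-orbit, at most $M$ lie in a given $i$-ball of radius $4$.
\end{itemize}
By (G1), we may fix for each good $i$ an integer $q_i$ with
\begin{equation}\label{eq_q}
QT_i\leq q_i<2QT_i,\qquad\|q_i\beta\|_i\leq1 .
\end{equation}

Let $B$ be a large absolute integer, to be chosen in Sec.~\ref{sec_count} in terms of $M$ alone, and put $r=4^{-B}$.

\begin{definition}
A point $y\in\T^2$ is \emph{resonant} at the scale $i$ if $\|y-j\beta\|_i\leq r$ for some $|j|\leq4QT_i$.
\end{definition}

\subsection{Oscillation at a single scale}
Replacing $\omega$ by $-\omega$ conjugates $\Phi$, so we assume $0<\omega<\pi$. Then $\operatorname{Im}\zeta_\omega\geq0$, and
\[
\zeta_\omega/\overline{\zeta_\omega}=\ee^{\ii\phi},\qquad\phi=2\arg\zeta_\omega\in[0,2\pi].
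\]
Let $|\cos\omega|<\lambda$, and define $u_0\in(0,1/2)$ by $\lambda\cos2\pi u_0=\cos\omega$. The function $\phi$ is smooth except at $p_\pm=(\pm u_0,0)$. Put $p=p_+-p_-$. From now on, $\kappa$ is the power of two for which
\[
b_0:=\frac{2\lambda\sin2\pi u_0}{\kappa\pi\sin\omega}\in[1,2).
\]
In $i$-coordinates $(u',v')$ centered at $p_\pm$, formula \eqref{eq_zeta} gives
\begin{equation}\label{eq_local}
\frac{4^i\zeta_\omega}{\pi^2\sin\omega}=\pm b_0u'(1+o(1))+\ii v'^2(1+o(1))\qquad(i\to\infty),
\end{equation}
where the terms $o(1)$ are real and tend to zero in $C^\infty$ on compact sets. This normalization makes the constants below independent of $\omega$, provided that $i$ is at least some threshold $i_\omega\geq i_0$. Note also that $\pm\partial_u\phi\leq0$ near $p_\pm$.

Fix a smooth function supported in $[-2,2]^2$ and equal to $1$ on $[-1,1]^2$. Let $\chi_i$ be the sum of its two copies in $i$-coordinates centered at $p_+$ and $p_-$. By \eqref{eq_local}, for $i\geq i_\omega$,
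\begin{equation}\label{eq_fine}
|\nabla_i(\phi\chi_i)(x)|\leq C\dist_i(x,\{p_+,p_-\})^{-2}.
\end{equation}
If moreover $i$ is good, we claim that
\begin{equation}\label{eq_coarse}
|\nabla_iS_n(\phi(1-\chi_i))|\leq C\qquad\text{for all }n .
\end{equation}
Indeed, take $l_0$ large in terms of $\omega$ and $\lambda$, and write
\[
\phi(1-\chi_i)=\phi(1-\chi_{l_0})+\sum_{l_0\leq l<i}\phi(\chi_l-\chi_{l+1}).
\]
By \eqref{eq_local}, each component of $\nabla_l(\phi(\chi_l-\chi_{l+1}))$ is $C$ times a sum of two $l$-bumps, and its mean is zero. By Lemma \ref{lem_DK} and \eqref{eq_compare}, this term contributes at most $C2^{(l-i)/2}$ to \eqref{eq_coarse}. After a partition of unity, the first term contributes at most $C_\omega2^{(l_0-i)/2}$ in the same way. Increasing $i_\omega$ gives \eqref{eq_coarse}.

For $n\geq1$ and $y\in\T^2$ define
\begin{equation}\label{eq_Gamma}
F(x)=S_n\phi(x+y)-S_n\phi(x),\qquad\Gamma_n(\beta,y)=\int_{\T^2}\ee^{\ii F(x)}\ud x .
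\end{equation}

\begin{definition}
A scale $i\geq i_\omega$ is \emph{regular} for $\beta$ if it is good and neither $p$ nor $2p$ is resonant at $i$. It is \emph{active} for $(\beta,n,y)$ if, in addition, neither $y$ nor $n\beta$ is resonant at $i$.
\end{definition}

Let $i\geq i_\omega$ be good, and write $q=q_i$ and $t=n\beta$. The cocycle identity gives
\begin{equation}\label{eq_G}
\begin{split}
G_i(x)&:=F(x+q\beta)-F(x)\\
&\phantom{:}=S_q\phi(x)-S_q\phi(x+y)-S_q\phi(x+t)+S_q\phi(x+y+t).
\end{split}
\end{equation}
Thus $G_i$ involves only orbits of length about $T_i$, however large $n$ is. Its singular points form the family
\[
\Sigma_i=\{p_\pm-o-j\beta:\ o\in\{0,y,t,y+t\},\ 0\leq j<q\}.
\]
By (G2), an $i$-ball of radius $4$ contains at most $8M$ of them, counted with multiplicity. Hence \eqref{eq_fine} and \eqref{eq_coarse} yield
\begin{equation}\label{eq_gradG}
|\nabla_iG_i(x)|\leq C\max\big(1,\dist_i(x,\Sigma_i)^{-2}\big).
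\end{equation}

Let $\mathcal P_i$ be the partition of $\T^2$ into dyadic rectangles of size $(\kappa4^i)^{-1}\times2^{-i}$, which we call cells. These partitions are nested.

\begin{lemma}\label{lem_one}
There is an integer $R_0$, depending only on $B$, such that at an active scale $i$ every cell of $\mathcal P_i$ contains a cell of $\mathcal P_{i+R_0}$ on which $\dist(G_i,2\pi\Z)\geq1/2$.
\end{lemma}

\begin{proof}
Give the point $p_\pm-o-j\beta$ the sign $\pm$ if it comes from $o=0$ or $o=y+t$, and the sign $\mp$ otherwise. Near a point of sign $+$, the corresponding term of \eqref{eq_G} is non-increasing in $u$. Near a point of sign $-$, it is non-decreasing.

Since $2p$ is not resonant, at least one of $y+t+p$ and $y+t-p$ is at $i$-distance more than $r/2$ from $\{j\beta:|j|<q\}$. In the first case let $p_*=p_+-j_0\beta$, and otherwise let $p_*=p_--j_0\beta$. By (G1), we can choose $0\leq j_0<q$ so that $p_*$ is within $1/4$ of the center of the given cell. Up to terms $j\beta$ with $|j|<q$, the differences between $p_*$ and the singular points of the opposite sign are $y,\,t,\,p,\,y+t+p$ in the first case, and $y,\,t,\,-p,\,y+t-p$ in the second. As $i$ is active, all these points are at distance more than $r/2$ from $p_*$.

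On the $i$-ball of radius $r/4$ around $p_*$, write $G_i=G'+G''$. Here $G'$ collects the terms $\pm(\phi\chi_i)(x+o+j\beta)$ that have a singular point within $r/2$ of $p_*$. In these terms $\chi_i=1$ on the ball, so they are all monotone in $u$, in the same direction. By \eqref{eq_fine} and \eqref{eq_coarse}, $|\nabla_iG''|\leq Cr^{-2}$ on the ball.

Use $i$-coordinates centered at $p_*$, and let $\eta>0$ be small in terms of $r$. Choose $v'_0\in[\eta/2,\eta]$ at distance at least $\eta/(40M)$ from the second coordinates of the singular points within distance $4$ of $p_*$. Consider the segment $|u'|\leq10\eta^2$, $v'=v_0'$. By \eqref{eq_local}, the term belonging to $p_*$ changes by more than $5$ along it, and hence so does $G'$. The function $G''$ changes by at most $C\eta^2r^{-2}\leq1$. So the segment contains a point where $\dist(G_i,2\pi\Z)\geq1$.

This point is at distance at least $\eta/(40M)$ from $\Sigma_i$. By \eqref{eq_gradG}, $\dist(G_i,2\pi\Z)\geq1/2$ on an $i$-ball around it whose radius depends only on $r$. For $R_0$ large, this ball contains the required cell.
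\end{proof}

\subsection{Combining the scales}
The next step is to show that the gains from different scales multiply.

\begin{prop}\label{prop_decay}
There is $c_B>0$, depending only on $B$, such that $|\Gamma_n(\beta,y)|\leq\ee^{-c_B\mathcal A}$ whenever $(\beta,n,y)$ has at least $\mathcal A$ active scales.
\end{prop}

\begin{proof}
Let $R\geq R_0$ be a large integer and put $\eta=2^{-R/8}$. Choose active scales $i(1)<\dots<i(s)$ with gaps at least $R$ and with $s\geq\mathcal A/R$. Put $\xi_a=q_{i(a)}\beta$. By translation invariance,
\[
\Gamma_n=\int Z(x)\ud x,\qquad Z(x)=2^{-s}\sum_{\varepsilon\in\{0,1\}^s}\exp\Big(\ii F\Big(x+\sum_a\varepsilon_a\xi_a\Big)\Big).
\]
Adding the $\xi_a$ from the finest scale to the coarsest, and then telescoping once more, we obtain
\begin{equation}\label{eq_expand}
\begin{split}
F\Big(x+\sum_a\varepsilon_a\xi_a\Big)-F(x)&=\sum_a\varepsilon_aG_{i(a)}\Big(x+\sum_{k>a}\varepsilon_k\xi_k\Big)\\
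&=\sum_a\varepsilon_aG_{i(a)}(x)+\sum_{a<b}w_{ab},
\end{split}
\end{equation}
where
\[
w_{ab}=\varepsilon_a\big[G_{i(a)}(x_{ab}+\varepsilon_b\xi_b)-G_{i(a)}(x_{ab})\big],\qquad x_{ab}=x+\sum_{a<k<b}\varepsilon_k\xi_k .
\]
For fixed $x$, the term $w_{ab}$ depends only on $\varepsilon_a,\dots,\varepsilon_b$.

\smallskip
\emph{Step 1: the terms $w_{ab}$ are usually small.} Let $r_{ab}=2^{-(i(b)-i(a))/4}$. Let $\mathcal B_{ab}$ be the union of those cells of $\mathcal P_{i(b)}$ that contain a point $x$ with $\dist_{i(a)}(x_{ab},\Sigma_{i(a)})\leq2r_{ab}$ for some $\varepsilon$. By \eqref{eq_compare} and \eqref{eq_q}, we have $\|x_{ab}-x\|_{i(a)}\leq1$. Moreover, $\|\xi_b\|_{i(a)}$ and the $i(a)$-diameter of a cell of $\mathcal P_{i(b)}$ are both at most $r_{ab}^4$. So, for $R$ large, the proportion of any cell of $\mathcal P_{i(a)}$ occupied by $\mathcal B_{ab}$ is at most
\begin{equation}\label{eq_Bab}
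C2^{b-a}r_{ab}^2\leq\eta^{b-a}.
\end{equation}
For $x\notin\mathcal B_{ab}$ and all $\varepsilon$, \eqref{eq_gradG} gives
\begin{equation}\label{eq_wab}
|w_{ab}|\leq Cr_{ab}^{-2}r_{ab}^4\leq\eta^{b-a}.
\end{equation}

\smallskip
\emph{Step 2: a pointwise bound.} Let $\mathcal G_a$ be the union of the cells provided by Lemma \ref{lem_one} at the scale $i(a)$, and let $g(x)$ be the number of $a$ with $x\in\mathcal G_a$. Let $f(x)$ be the number of indices covered by the integer intervals $[a,b]$ for which $x\in\mathcal B_{ab}$. Put $\vartheta=\cos(1/4)\in(1/2,1)$.

Insert \eqref{eq_expand} into $Z(x)$. For each pair with $x\notin\mathcal B_{ab}$, write $\ee^{\ii w_{ab}}=1+(\ee^{\ii w_{ab}}-1)$, and expand the product as in a polymer expansion. The terms are indexed by the sets $\mathcal I$ of pairs for which the second summand is chosen. Suppose that an index $k$ lies in no interval of $\mathcal I$ and is not counted by $f(x)$. Then $\varepsilon_k$ enters this term only through $\ee^{\ii\varepsilon_kG_{i(k)}(x)}$. Averaging over $\varepsilon_k$ gives a factor of modulus $|\cos(G_{i(k)}(x)/2)|$, which is at most $\vartheta$ if $x\in\mathcal G_k$. By \eqref{eq_wab},
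\begin{equation}\label{eq_Z}
|Z(x)|\leq\vartheta^{g(x)-f(x)}\sum_{\mathcal I}\prod_{(a,b)\in\mathcal I}2^{b-a+1}\eta^{b-a}\leq\vartheta^{g(x)}2^{f(x)}\ee^{C\eta s}.
\end{equation}

\smallskip
\emph{Step 3: integration.} The set $\mathcal G_a$ occupies a proportion at least $8^{-R_0}$ of each cell of $\mathcal P_{i(a)}$, and it is a union of cells of $\mathcal P_{i(a)+R}$. Successive conditioning gives
\[
\int\vartheta^{2g}\leq\big(1-(1-\vartheta^2)8^{-R_0}\big)^s .
\]
Among the intervals $[a,b]$ with $x\in\mathcal B_{ab}$ there is a disjoint subfamily covering at least $f(x)/3$ indices. For any disjoint family, \eqref{eq_Bab} and successive conditioning bound the measure of $\bigcap\mathcal B_{ab}$ by $\prod\eta^{b-a}$. Hence
\[
\int4^f\leq\prod_{a<b}\big(1+64^{b-a+1}\eta^{b-a}\big)\leq\ee^{C\eta s}.
\]
By \eqref{eq_Z} and the Cauchy--Schwarz inequality, $|\Gamma_n|\leq\exp((C\eta-c8^{-R_0})s)$. It remains to take $R$ large in terms of $R_0$.
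\end{proof}

\subsection{Counting resonances}\label{sec_count}
We use an elementary principle. Suppose that a torus is subdivided repeatedly into cubes, each side being cut into $4^B$ equal parts at each step. Suppose that for each generation $k$ we are given a set which, inside every cube of that generation, meets at most a proportion $\delta_k$ of the subcubes. Then the intersection of these sets has measure at most $\prod_k\delta_k$. Put
\[
\delta=10M4^{-B}.
\]

\begin{lemma}\label{lem_regular}
If $B$ is large enough, then for a.e.\ $(\omega,\beta)$ with $|\cos\omega|<\lambda$ the scales that are not regular have upper density at most $3\cdot10^{-3}$.
\end{lemma}

\begin{proof}
Fix $\kappa$ and $\beta$, and let $i$ be good. Let $u$ run over a dyadic interval of length $(\kappa4^i)^{-1}$. By (G2), at most $M$ values of $j$ can make $(u,0)$ resonant at $i$. Each of them confines $u$ to a subinterval of relative length $2r$. So the resonant $u$ meet at most a proportion $\delta$ of the $4^B$ subintervals.

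Consequently, for any set $Y$ of good scales in one residue class modulo $B$, the $u$ for which $(u,0)$ is resonant at every $i\in Y$ have measure at most $\delta^{|Y|}$. Consider the first $\ell$ scales of a class. The $u$ for which at least $\ell/1000$ of them are good and resonant have measure at most $2^\ell\delta^{\ell/1000}$. This is summable in $\ell$ for large $B$. So, for a.e.\ $u$, the good and resonant scales have upper density at most $10^{-3}$.

Now $p=(2u_0,0)$, the map $\omega\mapsto u_0$ is a diffeomorphism, and $\kappa$ takes countably many values. The lemma follows from Fubini's theorem and Lemma \ref{lem_good}.
\end{proof}

We return to $\T^d$. Fix $\omega$ for which Lemma \ref{lem_regular} holds for a.e.\ $\beta$. Let $N$ be a large power of two, and let $L$ be the largest integer with $4QT_L\leq N/4$. Thus $8^L$ is comparable to $N$, with constants depending on $\omega$ and $\lambda$. By a \emph{class} we mean the intersection $I$ of $[i_\omega,L]$ with a residue class modulo $B$. Each class has $|I|=L/B+O_\omega(1)$ elements.

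Let $\Omega_N$ be the set of $\alpha\in\T^d$ for which some class $I$ contains at least $0.98|I|$ scales that are regular for both $\pi_1\alpha$ and $\pi_2\alpha$. By Lemma \ref{lem_regular},
\begin{equation}\label{eq_Omega}
\text{almost every }\alpha\text{ lies in }\Omega_N\text{ for all large }N .
\end{equation}
The next lemma is where the two orientations are used.

\begin{lemma}\label{lem_count}
Let $N/2<n\leq N$. Let $\mathcal E_n$ be the set of $(\alpha,y)\in\Omega_N\times\T^d$ such that $(\pi_\nu\alpha,n,\pi_\nu y)$ has fewer than $0.07L/B$ active scales for both $\nu=1$ and $\nu=2$. If $B$ is large enough, then $|\mathcal E_n|\leq C_\omega N^{-1.1}$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. For $(\alpha,y)\in\mathcal E_n$ there are a class $I$ and, for $\nu=1,2$, disjoint sets $Y_\nu,Y'_\nu\subset I$ with $|Y_\nu|+|Y'_\nu|\geq0.9|I|$, such that with respect to the frequency $\pi_\nu\alpha$:
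\begin{itemize}
\item[(a)] every $i\in Y_\nu$ is good, and $\pi_\nu y$ is resonant at $i$;
\item[(b)] every $i\in Y'_\nu$ is good, and $n\pi_\nu\alpha$ is resonant at $i$.
\end{itemize}
For each class there are at most $9^{|I|}$ choices of these sets. Fix one.

First fix $\alpha$, and consider the dyadic cubes of side $(\kappa4^i)^{-1}$, $i\in I$, in the variable $y$. The image of such a cube under $\pi_\nu$ has $i$-diameter at most $1$. As in the proof of Lemma \ref{lem_regular}, condition (a) at the scale $i$ confines the coordinate $y_\nu$ to a proportion at most $\delta$ of the $4^B$ subintervals of the side. The conditions for $\nu=1$ and $\nu=2$ restrict different coordinates, so the proportions multiply. Hence the $y$ satisfying (a) have measure at most $\delta^{|Y_1|+|Y_2|}$.

Next consider the dyadic cubes of side $(N\kappa4^i)^{-1}$, $i\in I$, in the variable $\alpha$. Suppose that such a cube contains a point $\alpha'$ satisfying (b) for a given $\nu$ and $i$. Let $\alpha$ be any point of the cube satisfying the same condition, so that $\|(n-j)\pi_\nu\alpha\|_i\leq r$ for some $|j|\leq4QT_i\leq N/4$. Then
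\[
\|n\pi_\nu\alpha'-j\pi_\nu\alpha'\|_i\leq r+5/4 .
\]
By (G2) for $\pi_\nu\alpha'$, at most $M$ values of $j$ occur in the whole cube. For each of them, $N/4\leq n-j\leq5N/4$. The inequality $\|(n-j)\alpha_\nu\|\leq r/(\kappa4^i)$ therefore confines $\alpha_\nu$ to a single interval of relative length at most $8r$, which meets at most $10$ subintervals of the side. Again the two values of $\nu$ restrict different coordinates. Hence the $\alpha$ satisfying (b) have measure at most $\delta^{|Y'_1|+|Y'_2|}$.

By Fubini's theorem, for $B$ large in terms of $M$,
\[
|\mathcal E_n|\leq\sum_I(9\delta^{1.8})^{|I|}\leq\sum_I4^{-1.7B|I|}\leq C_\omega4^{-1.7L}\leq C_\omega N^{-1.1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_products}]
Fix $B$ as in Lemmas \ref{lem_regular} and \ref{lem_count}. Choose $m_0$ with $0.07c_Bm_0/B\geq2\log8$. This is an absolute constant.

Write $|c_n|^2$ as an integral over pairs $(x+y,x)$, and integrate in each $\tau_\nu$ separately. By \eqref{eq_Phi} and \eqref{eq_Gamma},
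\[
\int|c_n(\ee^{\ii\omega})|^2\ud\tau=\int_{\T^d}\prod_{\nu=1}^J\Gamma_n(\pi_\nu\alpha,\pi_\nu y)\ud y\leq\int_{\T^d}\prod_{\nu=1,2}|\Gamma_n(\pi_\nu\alpha,\pi_\nu y)|^m\ud y .
\]
Let $N/2<n\leq N$. On $(\Omega_N\times\T^d)\setminus\mathcal E_n$ the last integrand is at most $8^{-2L}$, by Proposition \ref{prop_decay}. Together with Lemma \ref{lem_count}, this gives
\[
\int_{\Omega_N}\int\sum_{N/2<n\leq N}|c_n(\ee^{\ii\omega})|^2\ud\tau\ud\alpha\leq C_\omega N^{-0.1}.
\]
The right side is summable over powers of two. The theorem follows from \eqref{eq_Omega}.
\end{proof}

\section{Duality and the spectral measures}\label{sec_duality}

We now connect $\Phi$ with the operator. For $(u,v)\in\T^2$ let
\[
\Delta(z)=1+\gamma(1+\rho)z+\rho z^2,\qquad f_*(z)=\frac{z^2+\gamma(1+\rho)z+\rho}{\Delta(z)} .
\]
Denote by $\Delta_\nu$ and $f_\nu$ their values at $(u,v)=\pi_\nu x+\tau_\nu$, and put $R(z,x)=(1-zA(x))^{-1}$. The following lemma is proved in Appendix \ref{app}.

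\begin{lemma}\label{lem_transfer}
We have
\[
\det(1-zA(x))=\prod_\nu\Delta_\nu(z),\qquad \Phi(z,x):=z\langle\bfe_0,U(x)R(z,x)\bfe_0\rangle=z\prod_\nu f_\nu(z).
\]
The function $f_*$ is a finite Blaschke product, and $|\Delta(z)|\geq(1-\lambda)(1-|\rho|)$ for $|z|\leq1$. For $z=\ee^{\ii\omega}$ we have $\Delta=2z\overline{\zeta_\omega}$ and $f_*=\zeta_\omega/\overline{\zeta_\omega}$, in agreement with \eqref{eq_Phi}.
\end{lemma}

In Fourier space, $W_\theta=A+e(\theta)\mathcal TPU$, where $(\mathcal T\hat\psi)(x)=\hat\psi(x-\alpha)$. Expanding the resolvent in the second term gives
\begin{equation}\label{eq_resolvent}
(1-zW_\theta)^{-1}=\sum_{k\geq0}e(k\theta)\,\mathcal T^k\mathcal K_k .
\end{equation}
Here $\mathcal K_k$ is multiplication by a matrix function: $\mathcal K_0=R$ and
\begin{equation}\label{eq_K}
\mathcal K_k(z,x)=z\,\Phi_{k-1}(z,x+\alpha)\,R(z,x+k\alpha)PU(x)R(z,x),\qquad k\geq1 .
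\end{equation}
Since $|\Phi|\leq|z|$, the series converges for all $|z|<1$.

\begin{lemma}\label{lem_cyclic}
The vectors $W_\theta^t(\delta_n\otimes\bfe_0)$, $t\in\Z$, $n\in\Z^d$, span a dense subspace. For a.e.\ $x$, so do the vectors $\widehat W_x^t(\delta_k\otimes\bfe_0)$, $t,k\in\Z$.
\end{lemma}

\begin{proof}
If $\psi$ is orthogonal to the first family, then $PW_\theta^t\psi=0$ for all $t$. Hence $W_\theta^t\psi=A^t\psi$ for $t\geq0$. By Lemma \ref{lem_transfer}, the contraction $A(x)$ has spectral radius less than $1$ for a.e.\ $x$. Dominated convergence gives $\|\psi\|=\|A^t\psi\|\to0$. The same argument applies to \eqref{eq_dual} whenever all the matrices $A(x+k\alpha)$ have spectral radius less than $1$.
\end{proof}

Let $\mu_\theta$ be the spectral measure on $\R/2\pi\Z$ defined by
\[
\int\ee^{-\ii t\omega}\ud\mu_\theta(\omega)=\langle\delta_0\otimes\bfe_0,W_\theta^t(\delta_0\otimes\bfe_0)\rangle .
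\]
The corresponding measure of $\delta_n\otimes\bfe_0$ is $\mu_{\theta+n\cdot\alpha}$. By Lemma \ref{lem_cyclic}, these measures determine the spectral type of $W_\theta$. Through $E=2\cos\omega$, they also determine that of $H_\theta$.

The operator $(V_\omega g)(x)=\Phi(\ee^{\ii\omega},x)g(x+\alpha)$ is unitary on $L^2(\T^d)$, and $\langle1,V_\omega^n1\rangle=c_n(\ee^{\ii\omega})$. Let $\sigma_\omega$ be the associated probability measure on $\T$, so that
\[
\int e(-n\theta)\ud\sigma_\omega(\theta)=c_n(\ee^{\ii\omega}),\qquad n\geq0 .
\]
Duality exchanges the roles of phase and energy, in the following exact sense.

\begin{prop}\label{prop_duality}
As measures in $(\theta,\omega)$,
\begin{equation}\label{eq_joint}
\mathrm d\mu_\theta(\omega)\ud\theta=\mathrm d\sigma_\omega(\theta)\,\frac{\mathrm d\omega}{2\pi}.
\end{equation}
\end{prop}

\begin{proof}
Since $\langle\bfe_0,R\bfe_0\rangle=1$, we have $\langle\bfe_0,\mathcal K_k\bfe_0\rangle=\Phi_k$. So \eqref{eq_resolvent} gives
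\[
\sum_{t\geq0}z^t\int\ee^{-\ii t\omega}\ud\mu_\theta(\omega)=\sum_{k\geq0}e(k\theta)c_k(z).
\]
Integrate $\ee^{-\ii t\omega}e(-n\theta)$, $t\geq0$, against the two sides of \eqref{eq_joint}. For $n\geq0$, both give the $t$-th Taylor coefficient of $c_n$. For $n<0$, the left side gives $0$. So does the right side, because $c_{|n|}$ is bounded and analytic in the disc and vanishes at $0$. Both measures are real, so all their Fourier coefficients agree.
\end{proof}

\section{The metal--insulator transition}\label{sec_spectral}

\begin{proof}[Proof of Theorem \ref{thm_main} (i)--(iii)]
Let $\alpha$ be Diophantine, and let $(\alpha,\tau)$ be such that the conclusion of Theorem \ref{thm_products} holds for a.e.\ $\omega$ with $|\cos\omega|<\lambda$. These conditions hold for almost every $(\alpha,\tau)$.

By \eqref{eq_joint}, $\int\mu_\theta\ud\theta$ is normalized Lebesgue measure. The spectrum does not depend on $\theta$, by minimality. So the spectrum of $W_\theta$ is the unit circle, and that of $H_\theta$ is $[-2,2]$. It also follows that, for a.e.\ $\theta$, the finitely many $\omega$ with $|\cos\omega|\in\{\lambda,1\}$ carry no spectral weight.

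\smallskip
(ii) For a.e.\ $\omega$ with $|\cos\omega|<\lambda$, the measure $\sigma_\omega$ has square-summable Fourier coefficients, so it is absolutely continuous. Thus the measure \eqref{eq_joint} is absolutely continuous on $\T\times\{|\cos\omega|<\lambda\}$. By uniqueness of disintegration, $\mu_\theta$ is absolutely continuous on $\{|\cos\omega|<\lambda\}$ for a.e.\ $\theta$. Lemma \ref{lem_cyclic} gives (ii).

\smallskip
(i) On each of the four arcs where $\lambda<|\cos\omega|<1$, the function $\zeta_\omega$ has no zeros and takes values in a closed half-plane. Hence $\Phi$ has a logarithm that is real analytic in $(\omega,x)$. Since $\alpha$ is Diophantine, we can write
\[
\Phi(\ee^{\ii\omega},x)=e(\varrho(\omega))\,\ee^{\ii(g_\omega(x+\alpha)-g_\omega(x))},
\]
with $g_\omega$ real valued and analytic on $\T^d$. Here $2\pi\varrho(\omega)$ is the mean of $\arg\Phi$. It is strictly increasing on each arc, because $\Phi$ is a non-constant Blaschke product in $z$.

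The functions $\ee^{-\ii g_\omega(x)}e(k\cdot x)$ form an eigenbasis of $V_\omega$. So $\sigma_\omega$ is carried by the set of $\theta$ with $\theta+\varrho(\omega)\in\Z^d\cdot\alpha+\Z$. For a fixed $\theta$, this condition holds for only countably many $\omega$. By \eqref{eq_joint}, $\mu_\theta$ is pure point on the four arcs for a.e.\ $\theta$.

Suppose now that $zW_\theta\psi=\psi$, with $z=\ee^{\ii\omega}$ in one of the arcs. By Lemma \ref{lem_transfer}, $R(z,\cdot)$ is analytic on $\T^d$. If $\hat\psi_0$ denotes the $\bfe_0$-component of $\hat\psi$, the eigenvalue equation reads
\[
\hat\psi(x)=\hat\psi_0(x)R(z,x)\bfe_0,\qquad\hat\psi_0(x+\alpha)=e(\theta)\Phi(z,x)\hat\psi_0(x).
\]
Thus $\ee^{-\ii g_\omega}\hat\psi_0$ is an eigenfunction of the translation by $\alpha$, and hence a multiple of a character. So $\hat\psi$ is analytic and $\psi$ decays exponentially. Every eigenvector of $H_\theta$ with $2\lambda<|E|<2$ is a sum of at most two such vectors.

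\smallskip
(iii) By \eqref{eq_dual}, the vector $\widehat W_x^t(\delta_k\otimes\bfe_0)$ is supported in $[k,\infty)$ for all $t\geq0$. Its $\bfe_0$-component at the site $k$ therefore vanishes for $t\geq1$. So the spectral measure of $\delta_k\otimes\bfe_0$ for $\widehat W_x$ is Lebesgue measure, and Lemma \ref{lem_cyclic} gives (iii).
\end{proof}

\section{Absence of ballistic transport}\label{sec_transport}

Here we prove Theorem \ref{thm_main} (iv), for every $\tau$ and a.e.\ $\alpha$. Constants may now depend on $\lambda$, $d$ and $m$. We start with the regularity of $\Phi_k$ in $x$.

\begin{lemma}\label{lem_modulus}
For $0<s\leq1$, $k\geq0$ and $y\in\R^d$,
\[
\iiint|\Phi_k(s\ee^{\ii\omega},x+y)-\Phi_k(s\ee^{\ii\omega},x)|^2\ud\omega\ud x\ud\alpha\leq Cks^{2k}|y|^{3/2}.
\]
\end{lemma}

\begin{proof}
The difference is $z^k$ times a bounded analytic function of $z$, so it suffices to treat $s=1$. By symmetry we may take $0<\omega<\pi$. The difference is then at most $|\sum_{j<k}g(x+j\alpha)|$ in modulus, where
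\[
g(x)=\sum_\nu\big(\phi(\pi_\nu(x+y)+\tau_\nu)-\phi(\pi_\nu x+\tau_\nu)\big),\qquad\phi=2\arg\zeta_\omega .
\]
The function $g$ has mean zero. The points $x+j\alpha$ are pairwise independent when $(x,\alpha)$ is uniformly distributed. So the mean square of the sum is $k\|g\|_{L^2}^2$.

Next, $|\phi(w+\pi_\nu y)-\phi(w)|\leq C\min(1,|y|/|\zeta_\omega(w)|)$. It is therefore enough to show that the set $\{(\omega,u,v):|\zeta_\omega(u,v)|\leq\eta\}$ has measure at most $C\eta^{3/2}$ for small $\eta$. On the part of this set where $\cos^2\pi v\geq1/2$, we have $|\cos\omega-\lambda\cos2\pi u|\leq2\eta$. This confines $\omega$ to an interval of length $C\eta$ on which $\sin\omega\geq c$, and then $\sin^2\pi v\leq C\eta$. On the remaining part, $\sin\omega\leq2\eta$, and then $\cos^2\pi v\leq C\eta$. Both parts have measure at most $C\eta^{3/2}$.
\end{proof}

Consider bounded measurable families $Y=(Y_\theta)$ that are covariant, meaning that translation by $n$ conjugates $Y_\theta$ to $Y_{\theta+n\cdot\alpha}$. On them,
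\[
\|Y\|_2^2=\int_\T\sum_{b=0}^{2J}\|Y_\theta(\delta_0\otimes\bfe_b)\|^2\ud\theta
\]
is the squared Hilbert--Schmidt norm for the trace per unit volume. In particular, $\|Y'YY''\|_2\leq\|Y'\|\,\|Y\|_2\,\|Y''\|$. By covariance and linearity, (iv) follows once we show that, for each coordinate $X_j$,
\begin{equation}\label{eq_goal}
\|[X_j,\ee^{-\ii tH}]\|_2^2\leq C_\alpha(1+|t|)^{2-\epsilon}.
\end{equation}

\begin{lemma}\label{lem_walk}
Let $\epsilon=1/(100J)$. For a.e.\ $\alpha$ and all $T\geq1$,
\[
\sum_{0\leq t\leq T}\|[X_j,W^t]\|_2^2\leq C_\alpha T^{3-\epsilon}.
\]
\end{lemma}

\begin{proof}
Let $T$ be large and put $\eta=T^{-2\epsilon}$. Let $y$ be $c/T$ times the $j$-th unit vector, and let $\widetilde W=e(-y\cdot X)We(y\cdot X)$. This operator is obtained by replacing $U(x)$ with $U(x+y)$. Since $W$ has finite range, for small $c$ we have
\begin{equation}\label{eq_commutator}
\|[X_j,W^t]\|_2\leq CT\|\widetilde W^t-W^t\|_2,\qquad0\leq t\leq T .
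\end{equation}

Let $\mathcal O\subset\T^d$ be the set of $x$ such that $|\tilde\rho|\geq\eta$ at all the points $\pi_\nu x+\tau_\nu$. Let $\Pi$ be the Fourier multiplier by the indicator of $\mathcal O$. Then $\|1-\Pi\|_2^2\leq C\eta$. For $x\in\mathcal O$ and $|z|\leq1$, Lemma \ref{lem_transfer} bounds $R(z,x)$ and $R(z,x+y)$ by $C\eta^{-2J}$. Their difference is then at most $C\eta^{-4J}|y|$. If $k\geq1$ and $x,\,x+k\alpha\in\mathcal O$, it follows from \eqref{eq_K} that
\begin{multline*}
\|\mathcal K_k(z,x+y)-\mathcal K_k(z,x)\|\\
\leq C\eta^{-6J}\big(|y||z|^k+|\Phi_{k-1}(z,x+\alpha+y)-\Phi_{k-1}(z,x+\alpha)|\big).
\end{multline*}
The terms of \eqref{eq_resolvent} are orthogonal with respect to $\theta$. Parseval's identity on $|z|=\ee^{-1/T}$ and Lemma \ref{lem_modulus} therefore give
\[
\int\sum_{t\geq0}\ee^{-2t/T}\|\Pi(\widetilde W^t-W^t)\Pi\|_2^2\ud\alpha\leq C\eta^{-12J}\big(T|y|^2+T^2|y|^{3/2}\big)\leq CT^{3/4}.
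\]
Removing the two projections changes each norm by at most $C\eta^{1/2}$. By \eqref{eq_commutator},
\[
\int\sum_{0\leq t\leq T}\|[X_j,W^t]\|_2^2\ud\alpha\leq CT^2(T^{3/4}+T\eta)\leq CT^{3-2\epsilon}.
\]
Markov's inequality and the Borel--Cantelli lemma along powers of two complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (iv)]
Left and right multiplication by $W$ are commuting unitaries for the norm $\|\cdot\|_2$. Let $\mathfrak m$ be their joint spectral measure for the vector $[X_j,W]$. For every Laurent polynomial $g$, the Leibniz rule gives
\begin{equation}\label{eq_doi}
\|[X_j,g(W)]\|_2^2=\int\Big|\frac{g(w)-g(w')}{w-w'}\Big|^2\ud\mathfrak m(w,w'),
\end{equation}
where the quotient means $g'(w)$ on the diagonal. The identity extends to functions analytic near the unit circle.

For $g(w)=w^t$ with $0\leq t\leq T$, the quotient has modulus at least $t/2$ where $|w-w'|\leq1/T$. So Lemma \ref{lem_walk} gives
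\[
\mathfrak m\{|w-w'|\leq1/T\}\leq C_\alpha T^{-\epsilon}.
\]
For $g(w)=\exp(-\ii t(w+w^{-1}))$, the quotient has modulus at most $2\min(|t|,|w-w'|^{-1})$. Summing over dyadic ranges of $|w-w'|$ in \eqref{eq_doi} yields \eqref{eq_goal}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem_transfer}}\label{app}

Consider first the single matrix \eqref{eq_coin}, and let $|z|<1$. We solve
\[
U_*(\xi_0,\xi_1,\xi_2)^{\mathsf T}=(\xi_0',\xi_1/z,\xi_2/z)^{\mathsf T}.
\]
The third row gives $\xi_2=z\overline{\tilde\gamma}\xi_1/(1+\gamma z)$. Since $\gamma^2+|\tilde\gamma|^2=1$, it follows that $\gamma\xi_1+\tilde\gamma\xi_2=b\,\xi_1$, where $b=(z+\gamma)/(1+\gamma z)$. The second row gives $\xi_1=z\tilde\rho\,\xi_0/(1+\rho zb)$, and then the first gives
\[
\xi_0'=\frac{\rho+zb}{1+\rho zb}\,\xi_0=f_*(z)\,\xi_0 .
\]
This exhibits $f_*$ as a finite Blaschke product, constant if $|\rho|=1$. The factorization $\Delta=(1+\gamma z)(1+\rho zb)$ gives the lower bound on $|\Delta|$. For $z=\ee^{\ii\omega}$,
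\[
z^{-1}\Delta(z)=(1+\rho)(\cos\omega+\gamma)-\ii(1-\rho)\sin\omega=2\overline{\zeta_\omega},
\]
and the numerator of $f_*$ equals $2z\zeta_\omega$.

The vector $\xi=R(z,x)\bfe_0$ is characterized by $\xi_0=1$ and $(1-P)\xi=z(1-P)U\xi$. The factor $U_\nu$ is the only one that acts on the coordinates $2\nu-1$ and $2\nu$. So these equations split into $J$ copies of the system above, in which the output $\xi_0'$ of each copy is the input $\xi_0$ of the next. This gives $\langle\bfe_0,U\xi\rangle=\prod_\nu f_\nu$.

For the same reason, $(1-P)U(1-P)$ is block triangular. Its diagonal blocks are the lower right $2\times2$ blocks of the matrices $U_*$, which have trace $-\gamma(1+\rho)$ and determinant $\rho$. This gives the formula for $\det(1-zA)$. \qed

\end{document}
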